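\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cost}{\operatorname{cost}}

\title{Three-Color Free-Flood-It on Fixed-Height Grids\\ Has Exponent Linear in the Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve three-color \textsc{Free-Flood-It} on $k\times n$ boards in deterministic time $N^{O(k)}$, where $N=kn$. This improves Zhou's bound $N^{O(k^2)}$, and the order of the new exponent is optimal. The Exponential Time Hypothesis excludes time $g(k)N^{o(k)}$, and its strong form excludes time $O(N^{k-31-\varepsilon})$ for each $k\ge33$.

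Zhou asked whether the problem is fixed-parameter tractable in $k$. We show that it is XNLP-hard, and hence W$[t]$-hard for every $t$. It also reduces to a problem in XNLP, so its parameterized complexity is determined up to fpt-reductions.

The lower bounds hold for the fixed-pivot game as well. We solve that game in $O(N^{k+1})$ time, which settles the remaining half of a problem of Meeks and Scott. Under the strong hypothesis, this exponent is optimal up to an additive constant.
\end{abstract}

\section{Introduction}

In \textsc{Free-Flood-It}, a player repeatedly recolors a monochromatic component of a vertex-colored graph and tries to reach a constant coloring in few moves. In \textsc{Fixed-Flood-It}, the component must always contain a given pivot. Clifford, Jalsenius, Montanaro, and Sach~\cite{CJMS} showed that both games are NP-hard on square boards with three colors. Meeks and Scott~\cite{MS12} showed that both are NP-hard on $3\times n$ boards with four colors. They asked for the complexity of the two games with three colors and fixed height $k\ge3$~\cite[Problem 1]{MS13}.

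Zhou~\cite{Zhou} answered this question for the free game with an algorithm running in $N^{O(k^2)}$ time. For three rows, its bound is $O(N^{66})$ arithmetic operations. That paper asks whether time $g(k)N^{O(1)}$ is possible, whether the exponent for three rows can be lowered, and whether the connected layers used by the algorithm can be replaced by a weaker condition. It leaves the fixed-pivot game open.

We answer the first question negatively, under standard hypotheses, and the other two positively. We also solve the fixed-pivot game. Table~\ref{tab} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Three colors, height $k$ & Free game & Fixed game\\
\midrule
Previous algorithm & $N^{O(k^2)}$ \cite{Zhou} & Open for $k\ge3$ \cite{MS13}\\
\midrule
Algorithm (ours) & $k^{O(k)}N^{2.376k+O(1)}$ & $O(N^{k+1})$\\
Excluded by ETH (ours) & $g(k)N^{o(k)}$ & $g(k)N^{o(k)}$\\
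Excluded by SETH (ours) & $O(N^{k-31-\varepsilon})$ & $O(N^{k-31-\varepsilon})$\\
Parameter $k$ (ours) & XNLP-complete up to fpt-reductions & XNLP-complete\\
\bottomrule
\end{tabular}
\caption{Earlier results and the results of this paper.}
\label{tab}
\end{table}

Our algorithm for the free game uses the painting equivalence of Rosenke and Scheibner~\cite{RS}. It keeps three ideas from Zhou~\cite{Zhou}: normalized paintings, forced alternation of colors, and a stack of common ancestors. In place of a connectivity partition for every stroke, we use one spanning tree, in the spirit of Meeks and Scott~\cite{MS14}. A local state then needs one integer per vertex and a single partition.

The main difficulty in the lower bounds is that a narrow board has no lasting obstacles. Once a component crosses the board, $O(k)$ further moves flood everything~\cite{MS12}. We lift the coloring to an integer altitude, as is classical for proper three-colorings of grids, and choose a budget with no slack. A route that crosses an obstacle then falls behind permanently. We also use three familiar devices: reading a strategy as a supersequence~\cite{CJMS,FW}, duplicating an instance to pass from the fixed to the free game~\cite{MS12,FSPS}, and splitting the variables of a formula into groups~\cite{PW}.

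The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the results.
\item Sections~\ref{sec:free} and~\ref{sec:fixed} give the algorithms for the two games.
\item Section~\ref{sec:lower} proves the bounds on the exponent, and Section~\ref{sec:xnlp} proves the parameterized classification. Section~\ref{sec:conclusion} lists what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Words}

Input graphs $G=(V,E)$ are connected, have $N$ vertices, and come with a coloring $f:V\to\{0,1,2\}$ that need not be proper. A \emph{board} is a colored grid $P_k\square P_n$ with $k$ rows and $n$ columns. Its vertices are \emph{cells}.

Words are over $\{0,1,2\}$. We write $x\preceq y$ if $x$ is a prefix of $y$, and $x\wedge y$ for the longest common prefix. A word is \emph{alternating} if it uses at most two colors and consecutive letters differ.

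\subsection{The Two Games}

A move recolors a maximal monochromatic connected set. Let $F(G,f)\le N-1$ be the least number of moves that make $G$ monochromatic in the free game. In the fixed game, the pivot is the top-left cell unless stated otherwise. The decision versions ask whether a given number of moves suffices.

A \emph{stroke} $(S,a)$ gives color $a$ to a connected set $S$. A \emph{painting plan} is a sequence of strokes that produces $f$ from the blank graph. Let $p(G,f)$ be the least length of a plan.

\begin{proposition}[Painting equivalence~\cite{RS}]\label{prop:paint}
Every connected colored graph satisfies $p(G,f)=F(G,f)+1$.
\end{proposition}

A word $w_0\cdots w_t$ \emph{carries} a walk $v_0,\dots,v_r$ if there are times $0=t_0\le\dots\le t_r\le t$ with $f(v_i)=w_{t_i}$. Suppose that the pivot has color $w_0$ and that $w_1,\dots,w_t$ are played in the fixed game. Move $i$ adds exactly the vertices joined to the flooded set by a path of initial color $w_i$. By induction, \emph{a vertex is flooded if and only if $w$ carries a walk to it from the pivot}.

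\subsection{Tools from Complexity Theory}

Fix $\omega>2$ such that Boolean $P\times P$ matrices can be multiplied in $O(P^\omega)$ time. For example, $\omega=2.376$ is admissible~\cite{CW}. We use Valiant's transitive-closure algorithm in the following form.

\begin{proposition}[\cite{Val}; see also \cite{Yan}]\label{prop:valiant}
Fix a context-free language. Given an acyclic digraph on $P$ nodes whose arcs are labeled by letters, one can find in $O(P^\omega)$ time all pairs of nodes joined by a path that spells a word of the language.
\end{proposition}

The Exponential Time Hypothesis (ETH) states that, for some $\delta>0$, 3-SAT with $\nu$ variables cannot be solved in $O(2^{\delta\nu})$ time. Its strong form (SETH) states that for every $\delta<1$ there is an $r$ such that $r$-SAT cannot be solved in $O(2^{\delta\nu})$ time~\cite{IP}.

The class XNLP consists of the parameterized problems solvable nondeterministically in $g(k)N^{O(1)}$ time and, simultaneously, $g(k)\log N$ space, for some computable $g$. Hardness refers to parameterized logspace reductions. An XNLP-hard problem is W$[t]$-hard for every $t$~\cite{BGNS}.

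\begin{proposition}[\textsc{Accepting NNCCM}~\cite{BGNS}]\label{prop:counter}
The following problem is XNLP-complete with parameter $q$. There are $q$ counters with values in $\{0,\dots,R-1\}$, where $R\ge2$ is given in unary. The input lists checks $(c,c',r,r')$. The counters start at zero and may be increased before each check. A check fails if counter $c$ equals $r$ and counter $c'$ equals $r'$. Decide whether all checks can be passed in the given order.
\end{proposition}

\section{Main Results}\label{sec:main}

All four theorems concern complete $k\times n$ boards with at most three colors. The first two give algorithms.

\begin{theorem}[Linear exponent]\label{thm:free}
An optimal sequence for Free-Flood-It can be computed deterministically in time
\[
k^{O(k)}N^{\omega(k+5)+2}=N^{O(k)}.
\]
For three rows, the time is $O(N^{22})$.
\end{theorem}

We label every vertex with the colors of the strokes that cover it. The number of strokes becomes a sum of local terms along a spanning tree. On a connected window, the lengths of the labels determine everything except their common prefix, which is kept on a stack. Proposition~\ref{prop:general} gives the algorithm for a wider class of graphs.

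\begin{theorem}[Fixed pivot]\label{thm:fixed}
An optimal sequence for Fixed-Flood-It can be computed with $O(N^{k+1})$ operations. For an arbitrary pivot, $O(N^{2k+1})$ operations suffice.
\end{theorem}

Here the game has only $O(N^k)$ reachable positions. The next two theorems limit further improvement.

\begin{theorem}[Lower bounds on the exponent]\label{thm:lower}
The following hold for each of the two games.
\begin{enumerate}
\item[(a)] Under ETH, there is no algorithm with running time $g(k)N^{o(k)}$, for any function $g$.
\item[(b)] Under SETH, for every fixed $k\ge33$ and $\varepsilon>0$, there is no algorithm with running time $O(N^{k-31-\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Parameterized classification]\label{thm:xnlp}
With parameter $k$, Fixed-Flood-It is XNLP-complete. Free-Flood-It is XNLP-hard and reduces in polynomial time, with the same parameter, to a problem in XNLP. In particular, neither game is fixed-parameter tractable unless $\mathrm{FPT}=\mathrm W[t]$ for all $t$.
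\end{theorem}

Both reductions encode numbers as lengths of alternating parts of the move sequence. The first tests $k-31$ such numbers against many clauses at once. The second tests a long sequence of numbers on parallel tracks.

\section{Algorithm and Proofs: Three-Color Free-Flood-It}\label{sec:free}

\subsection{From Painting Plans to Labeled Trees}

\begin{definition}[Labeled tree]
A labeled tree consists of a tree $H$, a map $\phi:V(H)\to V$ sending adjacent nodes to equal or adjacent vertices, and a word $\lambda(v)$ ending in $f(\phi(v))$ for each node $v$. Its cost is
\begin{equation}\label{eq:cost}
\cost(H,\lambda)=\sum_{v\in V(H)}|\lambda(v)|-\sum_{uv\in E(H)}|\lambda(u)\wedge\lambda(v)|.
\end{equation}
For a subtree of $G$, the map $\phi$ is the inclusion.
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
If $\phi$ is onto, then $p(G,f)\le\cost(H,\lambda)$.
\end{lemma}
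\begin{proof}
For each nonempty word $x$, let $H_x$ be the forest induced by the nodes $v$ with $x\preceq\lambda(v)$. In order of increasing $|x|$, paint the image of every component of $H_x$ with the last letter of $x$. The number of strokes is $\sum_x(|V(H_x)|-|E(H_x)|)$, which equals~\eqref{eq:cost}.

The last stroke on a vertex comes from some $H_x$ containing a preimage $v$ of that vertex. We have $x=\lambda(v)$, since otherwise $H_{\lambda(v)}$ would supply a later stroke. The final color is therefore correct.
\end{proof}

The normalization in the next lemma is due to Zhou~\cite[Section 4.1]{Zhou}. We include a proof and add the spanning tree.

\begin{lemma}[Normal form]\label{lem:normal}
There are an optimal plan $(S_1,c_1),\dots,(S_p,c_p)$ with $S_1=V$ and a spanning tree $H$ in which every $S_i$ is connected, with the following properties. Let $\lambda(v)$ list, in order, the colors of the strokes containing $v$.
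\begin{enumerate}
\item[(a)] Every label has length at most $N$, and its consecutive letters differ.
\item[(b)] The ends of each edge of $G$ can be named $u,v$ so that the strokes containing $u$ are an initial segment of those containing $v$. Moreover, $\lambda(v)=\lambda(u)z$ for a word $z$ that avoids $f(u)$.
\item[(c)] $\cost(H,\lambda)=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among optimal plans, choose one that maximizes $\sum_i|S_i|$. It has two properties.
\begin{itemize}
\item[(i)] If $i<j$ and $S_i\cup S_j$ is connected, then $S_j\subseteq S_i$. Otherwise we could add $S_j$ to $S_i$.
\item[(ii)] No vertex $u\notin S_j$ with a neighbor in $S_j$ has $f(u)=c_j$. Otherwise we could add $u$ to $S_j$.
\end{itemize}
By (i) and connectivity, $S_1=V$, and any two regions are nested or disjoint. To obtain $H$, process $S_p,\dots,S_1$ and extend the current forest so that it spans each region connectedly.

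Suppose that consecutive strokes $i<j$ on a vertex $v$ have the same color. Then $S_j\subseteq S_i$. No stroke between them meets $S_j$, because it would contain $v$ by (i). So stroke $j$ changes nothing, contrary to optimality. With $p\le N$, this proves (a).

For an edge $uv$, let $i\le j$ be the last strokes on $u$ and $v$, respectively. By (i), every stroke containing $u$ contains $v$, and every stroke of index at most $i$ containing $v$ contains $u$. The remaining strokes on $v$ avoid the color $f(u)$ by (ii). This proves (b).

By (b), $|\lambda(u)\wedge\lambda(v)|$ counts the strokes containing the edge $uv$. Each stroke thus contributes $|S_i|-(|S_i|-1)=1$ to~\eqref{eq:cost}.
\end{proof}

We call this labeling \emph{normal}. Two consequences of (b) will be useful. Adjacent vertices of the same color have equal labels. Also, \emph{a shortest label on a connected set is a prefix of all labels on that set}, by induction along paths.

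\subsection{Enumerating Local Shapes}

The \emph{stem} of a nonempty labeled set $W$ is the longest word that is a proper prefix of every label on $W$. Deleting the stem leaves a nonempty \emph{residual} at each vertex. The \emph{shape} of $W$ consists of the length of the stem and the residuals.

Let $\emptyset\ne X\subseteq W$, and let $x$ be the longest common proper prefix of the residuals on $X$. The stem of $X$ is the stem of $W$ followed by $x$. Hence the shape of $W$ determines both $x$ and the shape of $X$.

\begin{lemma}[Few shapes]\label{lem:shapes}
Let $W\subseteq Y$, where $Y$ is connected and $|Y|\le s$. One can list at most $N^s$ shapes, spending $s^{O(1)}N$ time on each, that include the shape of $W$ in any normal labeling.
\end{lemma}
\begin{proof}
Guess $d(v)=|\lambda(v)|\in\{1,\dots,N\}$ for all $v\in Y$, and let $v_0$ minimize $d$. The stem of $Y$ has length $d(v_0)-1$, and the residual of $v_0$ is $f(v_0)$.

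Traverse a spanning tree of $G[Y]$ from $v_0$, and consider a step from $u$ to $v$. If $d(v)\le d(u)$, the residual of $v$ is a truncation of that of $u$. Otherwise it is obtained by appending a word of length $d(v)-d(u)$ that avoids $f(u)$, alternates, and ends in $f(v)$. At most one such word exists. So $d$ determines the shape of $Y$, and hence that of $W$. Discard the guess if this procedure fails or a residual ends in the wrong color.
\end{proof}

\subsection{Computing the Minimum Cost}

A \emph{path decomposition} is a sequence of nonempty vertex sets, called bags, that cover all vertices and edges, such that the bags containing any one vertex are consecutive.

\begin{proposition}\label{prop:general}
Suppose that $G$ is given with a path decomposition $W_1,\dots,W_t$, where $t\le N$, and with connected sets $Y_i\supseteq W_i$ of size at most $s$. Then an optimal free flooding sequence can be computed in $s^{O(s)}N^{\omega(s+4)+2}$ time.
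\end{proposition}
\begin{proof}
Put $X_i=W_i\cap W_{i+1}$ for $1\le i<t$. These sets are nonempty because $G$ is connected. Let $X_0\subseteq W_1$ and $X_t\subseteq W_t$ be singletons. We construct an acyclic digraph whose arcs push or pop letters.

A \emph{state} at level $i$ consists of a shape of $X_i$, a partition of $X_i$, and a counter in $\{0,\dots,N^2\}$. The partition records connectivity in the forest chosen so far, and the counter records expression~\eqref{eq:cost} for this forest. A \emph{transition} to level $i$ is specified by
\begin{itemize}
\item a shape of $W_i$ from Lemma~\ref{lem:shapes};
\item a partition of $X_{i-1}$ and an old counter value;
\item a forest of edges of $G[W_i]$, none of which has both ends in $X_{i-1}$.
\end{itemize}
Add the vertices of $W_i\setminus X_{i-1}$ as singleton classes, and merge classes along the chosen edges. We require that each edge merge two different classes and that every resulting class meet $X_i$. The new partition is the restriction to $X_i$. The new counter includes the terms of~\eqref{eq:cost} for the new vertices and edges, which are determined by the shape.

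The chosen shape also determines the shapes of the source and target states. Let $x$ and $x'$ be the words by which the stems of $X_{i-1}$ and $X_i$ extend the stem of $W_i$. The transition is a private path of $O(N)$ arcs that pops $x$ and then pushes $x'$. Arcs that do nothing carry a neutral letter.

From a start node, an initial chain pushes any word of any length $\ell<N$ and enters the level-$0$ state with stem length $\ell$ and counter $\ell+1$. From a level-$t$ state with stem length $\ell$ and counter $c$, a final chain pops any $\ell$ letters and enters a sink indexed by $c$.

Consider a path from the start to sink $c$ whose pushes and pops are correctly matched. At every state, the stack height equals the recorded stem length. Label $W_i$ by prefixing its residuals with the stack contents after the pops of transition $i$. Consecutive transitions give the same labels on their common vertices, so every vertex receives one label. The partition conditions make the chosen edges a spanning tree, since $X_t$ is a singleton. Its cost is $c$, and Lemma~\ref{lem:sound} gives $c\ge p(G,f)$. Conversely, the labeled tree of Lemma~\ref{lem:normal} supplies such a path with $c=p(G,f)$.

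There are $s^{O(s)}$ partitions and forests on $s$ vertices. We create only the states incident with transitions, so the digraph has $s^{O(s)}N^{s+4}$ nodes. Correctly matched sequences form a fixed context-free language. Propositions~\ref{prop:paint} and~\ref{prop:valiant} therefore give $F(G,f)$ in $s^{O(s)}N^{\omega(s+4)}$ time.

To find a sequence, try the at most $2N$ possible moves, play one that decreases $F$, and repeat. This takes $O(N^2)$ evaluations on the same graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
If $n=1$, use one bag. Otherwise list the cells $v_1,\dots,v_N$ column by column, each column from top to bottom. Put $W_i=Y_i=\{v_i,\dots,v_{i+k}\}$ for $1\le i\le N-k$. This set consists of two vertical segments joined by the edge $v_iv_{i+k}$. Apply Proposition~\ref{prop:general} with $s=k+1$.
\end{proof}

\begin{corollary}
Let $G$ be given with an ordered partition into connected layers of size at most $h$, such that every edge lies within a layer or between consecutive layers. Then three-color Free-Flood-It is solvable in $N^{O(h)}$ time. If $G$ is instead given with a path decomposition whose bags have at most $b$ vertices, pairwise at distance at most $d$ in $G$, it is solvable in $N^{O(bd)}$ time.
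\end{corollary}
\begin{proof}
In the first case, use unions of consecutive layers as bags. In the second, delete redundant bags and let $Y_i$ be a union of shortest paths from one vertex of $W_i$ to the others.
\end{proof}

The first bound improves the bound $N^{O(h^2)}$ of~\cite{Zhou}. The second does not require connected bags.

\section{Algorithm and Proofs: Three-Color Fixed-Flood-It}\label{sec:fixed}

A \emph{position} is the set of flooded cells. The position and the next color determine the next position. Moves that absorb nothing can be omitted, so every reachable position arises from a word $w_0\cdots w_t$ with $t<N$ whose consecutive letters differ. A cell flooded at time $\tau$ has \emph{age} $t+1-\tau$. An unflooded cell has age $0$.

\begin{lemma}[Ages determine the position]\label{lem:age}
Suppose that a column contains an unflooded cell. The ages in this column determine which cells are flooded among those that can be reached from the pivot only by meeting the column.
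\end{lemma}
\begin{proof}
Let $u,v$ be adjacent cells of ages $a>b$. The letters $w_i$ with $t+1-a\le i<t+1-b$ begin with $f(u)$. They avoid $f(v)$, since otherwise $v$ would have been flooded at one of these times. They therefore alternate and are determined by $a$ and $b$.

The column is connected and contains a cell of age $0$. Its ages thus determine the last $a^*$ letters of $w$, where $a^*$ is the largest age in the column. A cell as in the statement is flooded exactly when, for some cell $u$ of the column with age $a>0$, the last $a$ letters of $w$ carry a walk from $u$ to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:age}, an unfinished position is determined by its first incompletely flooded column and the ages there. One of these ages is zero. There are consequently at most $nk(N+1)^{k-1}=O(N^k)$ unfinished positions. Run breadth-first search on positions, storing their indicator vectors in a trie. Each position takes $O(N)$ operations.

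For an arbitrary pivot, use its own column if that column is incomplete. Otherwise use the nearest incomplete column on each side, when one exists. This gives $O(N^{2k})$ positions.
\end{proof}

\section{Lower Bounds on the Exponent}\label{sec:lower}

\subsection{From the Fixed Game to the Free Game}

The \emph{double} of a board $B$ is obtained by reflecting $B$ in its first column, which the two copies share.

\begin{lemma}[Doubling]\label{lem:double}
Suppose that the first column of $B$ is monochromatic and that every walk from the first column to the last changes color at least $L$ times. Then $L$ moves suffice in the fixed game on $B$ if and only if $L$ moves suffice in the free game on its double.
\end{lemma}
\begin{proof}
A fixed strategy for $B$ floods both copies.

Conversely, apply Lemma~\ref{lem:normal} to the double, and suppose that $p\le L+1$. Let $P$ be a path in $H$ from the leftmost column to the rightmost, and let $o$ be its first cell in the middle column. Folding onto $B$ shows that $P$ changes color at least $L$ times on each side of $o$.

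Say that a stroke \emph{cuts} an edge if it contains exactly one end. Every edge with differently colored ends is cut. A stroke is connected in $H$, so it cuts at most two edges of $P$, and $S_1$ cuts none. Since $2(p-1)\le2L$, all these bounds are tight. Therefore:
\begin{itemize}
\item every stroke other than $S_1$ meets $P$ and avoids its ends;
\item each edge of $P$ is cut at most once;
\item the colors of $P$ from $o$ onward, with repetitions merged, form a word $w_0\cdots w_L$.
\end{itemize}
Labels along $P$ thus change by at most one letter at a time, and the last label has length one. For $u\in P$, the nonempty prefixes of $\lambda(u)$ consequently occur as labels from $u$ onward, in order of decreasing length. So the reversal of $\lambda(u)$ is a subsequence of the colors of $P$ from $u$ onward.

Let $v$ be a cell of the right copy, and let $P'$ be the path in $H$ from $P$ to $v$, starting at $u\in P$. Every stroke meets $P$ and is connected in $H$. A stroke containing a cell of $P'$ therefore contains all earlier cells of $P'$. Hence each label on $P'$ is a prefix of the preceding one, and the reversal of any such label carries the rest of $P'$.

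If $u$ is $o$ or comes after $o$, then $w$ carries the walk along $P$ from $o$ to $u$ followed by $P'$. If $u$ comes before $o$, then $P'$ meets the middle column in a cell $o'$. That column is monochromatic, so $\lambda(o')=\lambda(o)$, and $w$ carries the part of $P'$ from $o'$ to $v$. In either case, fold the walk onto $B$ and extend it along the first column to the pivot. This shows that $w$ floods $B$.
\end{proof}

\subsection{Terrains}

A \emph{terrain} assigns a nonnegative integer \emph{altitude} $h(v)$ to each cell so that adjacent altitudes differ by at most one. Its coloring is $h\bmod3$. Each step of a walk is an ascent, a descent, or flat. The \emph{landing sequence} of a walk lists the altitudes reached by its descents.

Let $y$ be a nondecreasing sequence, and let $\sigma_i(y)$ be the number of its entries that are at most $i$. A walk \emph{obeys} $y$ if its landing sequence is a subsequence of $y$. Such a walk never gets two units below an earlier altitude, since it would have to land at some $a+1$ and later at $a$.

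A \emph{tick} is a column that is one unit higher than both neighboring columns in every row. Entering a tick is an ascent, and leaving it is a descent. A walk between two columns that are not ticks is \emph{lean} if its only descents are one for each tick between these columns.

Before each descent, and after the previous one, a lean walk ascends into a tick. Its landing sequence $y$ is therefore nondecreasing, and between its $j$th and $(j+1)$st ticks its altitude lies in $[y_j,y_{j+1}]$. In particular:
\begin{equation}\label{eq:read}
\begin{gathered}
\text{if a lean walk ascends from $i$ to $i+1$ outside the ticks,}\\
\text{after crossing exactly $j$ ticks, then $\sigma_i(y)=j$.}
\end{gathered}
\end{equation}

\begin{lemma}[Tight budget]\label{lem:terrain}
Consider a terrain with $M$ ticks whose first column is constantly $0$ and whose last column is constantly $D$. Put $L=D+2M$. Then Lemma~\ref{lem:double} applies, and the following hold for walks starting at the pivot.
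\begin{enumerate}
\item[(a)] If $L$ moves suffice in the fixed game, there is a nondecreasing sequence $y$ of length $M$ such that every cell of altitude $D$ is reached by a walk obeying $y$.
\item[(b)] Let $y\in\{0,\dots,D\}^M$ be nondecreasing. Suppose that every cell $v$ is reached by a walk obeying $y$ followed by a walk with $d_v$ descents, where $h(v)+3d_v\le D$. Then $L$ moves suffice in the fixed game.
\end{enumerate}
\end{lemma}
\begin{proof}
A walk from the first column to the last has $d\ge M$ descents and $D+d$ ascents. It changes color at least $L$ times, with equality only if it is lean.

(a) A successful word $w$ carries such a walk. The walk is therefore lean, and $w$ is its color sequence with repetitions merged. Let $z_0,\dots,z_L$ be the corresponding altitudes, and let $y$ be the landing sequence. No two descents of $z$ are consecutive, so $z_{t'}\ge z_t-1$ whenever $t'\ge t$. In particular, $z_t\le D+1$ for all $t$.

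Let $w$ carry a walk $v_0,\dots,v_r$ from the pivot at times $t_0,\dots,t_r$, with $h(v_r)=D$. The difference $z_{t_i}-h(v_i)$ is a multiple of three and drops by at most two in one step. Hence it never drops. It starts at $0$ and ends at most at $1$, so it is always $0$. If the step $v_iv_{i+1}$ is a descent landing at $a$, then $z$ has a descent landing at $a$ between times $t_i$ and $t_{i+1}$. The walk thus obeys $y$.

(b) Let $z$ start at $0$, climb to $y_1+1$, descend once, climb to $y_2+1$, descend once, and so on. After the last descent it climbs to $D$. This takes $L$ steps. Play the colors $z\bmod3$.

In the given walk to $v$, add $3$ to all later altitudes at each of the last $d_v$ descents. This preserves colors. The modified sequence starts at $0$, ends at most at $D$, and is nondecreasing except for descents that match a subsequence of the descents of $z$. Before, between, and after the matched descents, $z$ visits all required altitudes in increasing order. So the word carries the walk.
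\end{proof}

\subsection{A Track for One Clause}

A \emph{clause} is a tuple $A=(A_0,\dots,A_{q-1})$ of subsets of $\{0,\dots,m\}$. A vector $b$ \emph{satisfies} it if $b_i\in A_i$ for some $i$. We use seven patterns, with entries indexed by rows $1,\dots,6$:
\[
\begin{array}{llll}
\mathsf Z=000000,&\mathsf U=000111,&\mathsf F=001000,&\mathsf E=111000,\\
\mathsf C=101010,&\mathsf G=100110,&\mathsf J=111011.
\end{array}
\]
A column with pattern $\mathsf X$ and \emph{base} $i$ has altitudes $\mathsf X+i$. The \emph{track} of $A$ is the sequence
\[
\mathsf Z,\ \mathsf U,\ \mathsf F,\quad
\text{stage }0,\ \dots,\ \text{stage }q-1,\quad
\mathsf E+q,\ \mathsf Z+q.
\]
Stage $i$ has base $i$. It consists of \emph{chambers} $0,\dots,m$, separated by $m$ ticks, followed by a \emph{link} column with pattern $\mathsf J$. Chamber $b$ has three columns. Their patterns are $\mathsf C,\mathsf G,\mathsf C$ if $b\in A_i$, and $\mathsf C,\mathsf C,\mathsf C$ otherwise. A column with pattern $\mathsf G$ is a \emph{gate}.

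The base increases only after a link. Since $\mathsf C,\mathsf E\le\mathsf J$ entrywise, the track is a terrain.

\begin{lemma}[Clause track]\label{lem:track}
The track of $A$ has the following properties.
\begin{enumerate}
\item[(a)] If $b\in\{0,\dots,m\}^q$ satisfies $A$, there is a lean walk through the track that crosses the first $b_i$ ticks of stage $i$ landing at $i$, and the other ticks of that stage landing at $i+1$. It starts in row $2$ and leaves the last link in row $6$.
\item[(b)] The step from $\mathsf U$ to $\mathsf F$ is a descent in rows $4,5,6$. The step from $\mathsf E$ to $\mathsf Z$ is a descent in rows $1,2,3$.
\item[(c)] In the columns from $\mathsf F$ to $\mathsf E$, the step from row $3$ to row $4$ is a descent, except in gates. In a gate of stage $i$, it ascends from $i$ to $i+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (b) and (c) can be read from the patterns. For (a), note that in all chambers of stage $i$, rows $2,6$ have altitude $i$ and rows $1,5$ have altitude $i+1$. Choose $i^*$ with $b_{i^*}\in A_{i^*}$. Walk to the right, changing rows in the middle column of chamber $b_i$ of each stage $i$. Change from row $2$ to row $1$ if $i<i^*$, from row $2$ to row $5$ through the gate if $i=i^*$, and from row $6$ to row $5$ if $i>i^*$. In each link, return from row $1$ to row $2$, or from row $5$ to row $6$. None of these changes descends.
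\end{proof}

\subsection{The Reduction from Satisfiability}

Fix $q\ge2$ and a CNF formula with $\nu$ variables and $\mu\ge1$ clauses. Split the variables into $q$ groups of size at most $\lceil\nu/q\rceil$. Put $m=2^{\lceil\nu/q\rceil}$, and number the assignments of each group by $0,\dots,m$, allowing repetitions. Every clause of the formula becomes a clause in the above sense. Set
\[
k=q+31,\qquad M=qm,\qquad D=q+18.
\]

\paragraph{Gadgets.}
For a clause $A$, take its track up to and including the last link. Number the rows of the board from $0$. Extend each track column $(x_1,\dots,x_6)$ of base $i$, other than a tick, to
\[
\bigl(\,0,\ \underbrace{0,1,2,3,2,1,0}_{\text{rows }1,\dots,7},\
\min(1,i),\dots,\min(q-1,i),\
x_1,\dots,x_6,\
\underbrace{x_6,\dots,x_6}_{18\text{ cap rows}}\,\bigr).
\]
Extend each tick by copying a neighboring column and adding one in every row except row $0$. We still call these columns ticks when discussing walks that avoid row $0$.

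Let $h_0$ be the first extended column, and prepend the columns $\min(h_0,j)$ for $j=0,1,2$. After the last link, append $18$ copies of it. In the $j$th copy, raise the $r$th cap row by $\min(j,r)$. The last cell of the last copy has altitude $D$ and is the \emph{summit}. Finally, reflect everything in this last column. The result is a terrain with $k$ rows whose two end columns are zero.

\paragraph{The board.}
Concatenate the gadgets of all clauses. Then append a \emph{clock}: the track of the clause with every $A_i=\{0,\dots,m\}$, extended to $k$ rows by repeating its last row. Finish with constant columns $q+1,\dots,D$. The ticks of the whole board are the $M$ ticks of the clock, and $N=O(q^2m\mu)$.

\begin{lemma}\label{lem:sat}
The formula is satisfiable if and only if $D+2M$ moves suffice in the fixed game on this board.
\end{lemma}
\begin{proof}
Suppose that $b$ satisfies all clauses. The walks of Lemma~\ref{lem:track}(a) have the same landing sequence $y$ in all tracks. We check the condition of Lemma~\ref{lem:terrain}(b).

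Row $0$ is flat up to the beginning of the clock, so the start of every track can be reached at altitude $0$. In a gadget, follow the lean walk to the last link and continue in track row $6$. Every raised cap cell can then be reached by a vertical walk without descents.

Reach all other gadget cells vertically from row $0$. Before the cap cells are raised, a complete vertical walk has at most three descents in rows $0,\dots,7$ and at most three in the track. It ends at altitude at most $q$. Altitude plus three times the number of descents never decreases along a walk, so this quantity is at most $q+18=D$ throughout.

In the clock, the lean walk visits every column. Each cell has altitude at most $q+1$ and can be reached from that walk with at most five descents. The final constant columns need no descents. This proves one direction.

Conversely, take $y$ from Lemma~\ref{lem:terrain}(a). Fix a clause $A$ and a walk obeying $y$ to its summit. The \emph{interior} of the gadget consists of the cells in rows at least $5$ between its two columns $\mathsf F$, inclusive. Consider the part of the walk that begins with its last step into the interior. By folding this part, we may assume that it stays in the left half of the gadget.

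The entering step cannot come from row $4$, where the altitude is at least $3$. Indeed, the walk must subsequently cross row $7$, where the altitude is at most $1$. So it enters from $\mathsf U$ to $\mathsf F$ and then crosses all $M$ ticks of the track. The whole walk has at most $M$ descents. This part is therefore lean and has landing sequence $y$.

In particular, the entering step is not a descent. It thus lies in a row before track row $4$, because that step descends in track rows $4,5,6$ and in the cap. To reach the summit, the walk must pass from track row $3$ to track row $4$. By Lemma~\ref{lem:track}(c), it does so in a gate, say in chamber $b\in A_i$ of stage $i$. By~\eqref{eq:read}, $\sigma_i(y)=im+b$.

Hence the vector $(\sigma_i(y)-im)_{0\le i<q}$, which does not depend on $A$, satisfies every clause. Replacing its entries outside $\{0,\dots,m\}$ by zero gives a satisfying assignment.
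\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For fixed $q$, Lemmas~\ref{lem:double} and~\ref{lem:sat} reduce satisfiability to either game with $k=q+31$ and $N=O(2^{\nu/q}\mu)$. The reduction takes $2^{\nu/q}(\nu+\mu)^{O(1)}$ time.

An $O(N^{q-\varepsilon})$ algorithm, where we may assume $\varepsilon\le1$, would decide satisfiability in $2^{(1-\varepsilon/q)\nu}(\nu+\mu)^{O(1)}$ time. This contradicts SETH. A $g(k)N^{o(k)}$ algorithm would give time $2^{\delta\nu}(\nu+\mu)^{O(1)}$ for any $\delta>0$, by taking a sufficiently large fixed $q$. This contradicts ETH.
\end{proof}

\section{Parameterized Complexity}\label{sec:xnlp}

\subsection{XNLP-Hardness}

We reduce from Proposition~\ref{prop:counter}. Number the counters $0,\dots,q-1$. Passing a check is a clause on their values. We are thus given clauses $A^0,\dots,A^{T-1}$, with $T\ge1$. Put $Q=qT$. We seek $a_0,\dots,a_{Q-1}\in\{0,\dots,R-1\}$ such that
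\begin{equation}\label{eq:run}
a_{i-q}\le a_i\quad(q\le i<Q),\qquad
(a_{tq},\dots,a_{tq+q-1})\text{ satisfies }A^t\quad(0\le t<T).
\end{equation}
One track will test the clauses, and $q$ further tracks will test the inequalities. Set
\[
m=2R,\qquad M=Qm+R-1,\qquad \Delta=30q+20,\qquad D=Q+\Delta.
\]

\paragraph{The main track.}
For each $t$, take the track of $(R+A^t_0,\dots,R+A^t_{q-1})$ and raise it by $tq$. Concatenate these tracks, and number their stages by their bases $0,\dots,Q-1$. At the beginning of chamber $R$ of every stage, insert $2R$ more columns with pattern $\mathsf C$. These form the \emph{sieve} of the stage.

Append the following columns of base $Q$: first $2\Delta+1$ \emph{summit columns} with pattern $\mathsf Z$; then $R-1$ ticks, each followed by a column $\mathsf Z$; and then one more column $\mathsf Z$. All columns defined so far form the \emph{main zone}. It contains $M$ ticks.

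\paragraph{Counter tracks.}
The track of counter $c$ has the same columns, bases, and ticks. It has $2\Delta+1$ \emph{floor} rows between two \emph{side} rows. Let $\mathbf0$ and $\mathbf1$ be the constant patterns, and let $\mathsf V$ be $0$ on the floor and $1$ on the sides. The columns other than ticks have the following patterns.
\begin{itemize}
\item In a stage $i\not\equiv c\pmod q$, the chambers have pattern $\mathsf V$ and the link has pattern $\mathbf1$.
\item In a stage $i\equiv c\pmod q$, the pattern is $\mathsf V$ before the sieve and $\mathbf1$ after it. The sieve consists of $R$ pairs $\mathsf V,\mathbf0$.
\item Outside the stages the pattern is $\mathbf0$, except that the last column has pattern $\mathbf1$.
\end{itemize}
The two neighbors of each tick agree, and the base increases only after pattern $\mathbf1$. So this is a terrain. The floor meets the summit columns in a square. Raise each cell of this square by its distance from the square's border cells. The center, called the \emph{summit} of $c$, now has altitude $D$.

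\paragraph{Walls and ends.}
Stack the main track and the counter tracks, with seven \emph{wall} rows between consecutive tracks. In any column, the track cells bordering a wall have altitudes $\alpha,\beta$ with $|\alpha-\beta|\le1$. Give the $r$th wall row altitude $\min(\alpha+r,\beta+8-r)$. Its fourth row is the \emph{crest}. The \emph{basin} of a track consists of the track and the three nearest rows of each adjoining wall. In those rows, the altitude equals that of the bordering track cell plus the distance to it.

Let $h_0$ and $h_1$ be the first and last columns of the main zone. Prepend $\min(h_0,j)$ for $j=0,\dots,3$. Append $\max(h_1-j,Q)$ for $j=1,\dots,5$, and then the constant columns $Q+1,\dots,D$. We obtain a terrain with $O(q^2)$ rows and $M$ ticks, to which Lemma~\ref{lem:terrain} applies.

\begin{lemma}[Completeness]\label{lem:xcomplete}
If~\eqref{eq:run} has a solution, then $D+2M$ moves suffice in the fixed game.
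\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:track}(a) with the values $R+a_i$, changing rows in the constant columns between clause tracks. This gives a lean \emph{main walk} across the board. Its landing sequence $y$ has entries at most $Q$, and $\sigma_i(y)=im+R+a_i$ for $i<Q$.

Fix a counter $c$. For $0\le i<Q$, let $o_i=a_j$, where $j\le i$ is the largest index congruent to $c$ modulo $q$. Put $o_i=0$ if there is none, and put $o_{-1}=0$ and $o_Q=R-1$. This sequence is nondecreasing.

Walk to the right in a floor row of counter $c$ next to a side row. In a stage $i\not\equiv c$, step onto the side row in chamber $R+a_i-o_i\in\{1,\dots,m-1\}$, and return in the link. In a stage $i\equiv c$, stay on the floor, which rises in chamber $R=R+a_i-o_i$. Stop at the first summit column.

This walk is lean. For $0\le i\le Q$, exactly $\sigma_i(y)-o_i$ of its descents land at altitude at most $i$. It therefore lands at $i$ exactly $o_i-o_{i-1}\ge0$ times fewer than the main walk, so it obeys $y$. By following the border of the raised square and then climbing, it reaches every cell of the square without further descents.

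Without the raised squares, all altitudes before the final constant columns are at most $Q+5$. Each column then has at most $10q+5$ vertical edges that are not flat. Reach every remaining cell vertically from the main walk. For a cell in the summit columns, do this in the first summit column and continue along a flat row. Since $Q+5+3(10q+5)=D$ and the final constant columns need no descents, Lemma~\ref{lem:terrain}(b) applies.
\end{proof}

\begin{lemma}[Soundness]\label{lem:xsound}
If $D+2M$ moves suffice in the fixed game, then~\eqref{eq:run} has a solution.
\end{lemma}
\begin{proof}
Take $y$ from Lemma~\ref{lem:terrain}(a), and put $x_i=\sigma_i(y)-im-R$.

\emph{The clauses.} A walk obeying $y$ to the last column is lean and has landing sequence $y$. It leaves the main zone to the right on the main track, because that step descends in every other row. A step from a wall onto the main track also descends. The walk therefore contains a traversal of the whole main zone inside the main track. As the chambers of stage $i$ have altitude at most $i+1$ there, we obtain
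\begin{equation}\label{eq:ybound}
y_j\le\lceil j/m\rceil\qquad(1\le j\le M).
\end{equation}
In the track of clause $t$, consider the first step of this traversal from $\mathsf E$ to $\mathsf Z$ and the last preceding step from $\mathsf U$ to $\mathsf F$. By Lemma~\ref{lem:track}(b), the walk passes from row $3$ to row $4$ between them. By part (c), it uses a gate. Now~\eqref{eq:read} gives $x_{tq+c}\in A^t_c$ for some $c$.

\emph{Confinement.} Fix $c$ and a walk obeying $y$ to its summit. The walk never goes beyond the last tick, since returning would require more than $M$ descents. Let $W$ be its part after its last entry into the main zone from the left. Then $W$ stays in the main zone and crosses the first $Qm$ ticks.

Suppose that $W$ visits a crest in a column of base $i$. Its altitude there is at least $i+4$, so all later descents land at altitude at least $i+3$. There is at least one such descent, as the walk must leave the wall. There are also at least $Qm-(i+1)m$ of them, by counting the remaining ticks. But by~\eqref{eq:ybound}, the number of entries of $y$ that are at least $i+3$ is at most $\max\{0,M-(i+2)m\}$. This is a contradiction, because $M<Qm+m$. Hence $W$ stays in the basin of $c$.

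\emph{The inequalities.} Let $i\equiv c\pmod q$ with $q\le i<Q$. In the sieve of stage $i$, the walk $W$ takes a step from $\mathsf V$ to $\mathbf0$ in each of the $R$ pairs. Within the basin, such a step is a descent unless it is on the floor. Only $M-Qm=R-1$ descents are available besides those at the ticks. So $W$ visits the floor in this sieve, at altitude $i$.

Before that visit, $W$ crosses the $qm$ ticks between the sieves of stages $i-q$ and $i$. These descents land at altitude at most $i$, since the landing sequence is nondecreasing. They land at altitude at least $i-q+1$, since the whole basin is that high after the earlier sieve. It follows that $\sigma_i(y)-\sigma_{i-q}(y)\ge qm$, that is, $x_i\ge x_{i-q}$.

Finally, put $a_i=\min\{R-1,\max\{0,x_i\}\}$. This preserves the inequalities and the satisfying entries.
\end{proof}

The board has polynomial size, and each altitude can be computed from its coordinates and the input in logarithmic space. Lemmas~\ref{lem:double}, \ref{lem:xcomplete}, and~\ref{lem:xsound} prove the hardness statements of Theorem~\ref{thm:xnlp}.

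\subsection{Membership for the Fixed Game}

Section~\ref{sec:fixed} names each position with $O(k\log N)$ bits. Whether a cell belongs to a named position is a reachability question on pairs consisting of a cell and a time. Nondeterministic logarithmic space is closed under complement~\cite{Imm,Sze}, so either answer can be verified in polynomial time with $O(\log N)$ additional space. The same holds for membership after one further move.

The algorithm guesses the moves and the names of successive positions, keeping two names at a time. It checks the initial position, each move, and the final position cell by cell. Thus the fixed game is in XNLP.

\subsection{Reducing the Free Game to XNLP}

We must remove the stack from Section~\ref{sec:free}. In columns with complicated labels, most cells can be painted at no extra cost. Only $O(k)$ paths through an interval of such columns matter, and their costs can be found from a precomputed table.

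A \emph{tour} operates on a cell and a nonempty word. It may append a letter at cost one or delete the last letter at cost zero. It may also move, at cost zero, to an adjacent cell whose color is the last letter. Let $\ell_a(u,v)\le N$ be the least cost of a tour from $(u,a)$ to $(v,a)$ that keeps the initial letter $a$.

These values can be computed in polynomial time by a version of the linking recurrence of~\cite{MS12}. Start with value $0$ if $v=u$ or if $v$ is a neighbor of $u$ with color $a$, and with value $N$ otherwise. Then enforce
\[
\ell_a(u,v)\le\ell_a(u,u')+\ell_a(u',v),\qquad
\ell_a(u,v)\le1+\ell_b(u,v)
\]
until no value decreases. The result is exact, because a tour splits into moves at the initial word and subtours enclosed by a matching append and deletion. Our reduction attaches this table to the input.

A \emph{sketch} is a tree $K$ on a set of cells, whose edges need not be grid edges. Each node $v$ has a label $\lambda(v)$ of length at most $N$ ending in $f(v)$. Each edge has an orientation $u\to v$ with $\lambda(u)\preceq\lambda(v)$. For such an edge, with $r=|\lambda(u)|$ and $\lambda(v)=x_1\cdots x_s$, put
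\begin{equation}\label{eq:excess}
e(u,v)=\min\Bigl\{\sum_{t=r}^{s}\ell_{x_t}(p_t,p_{t+1}):\ p_r=u,\ p_{s+1}=v\Bigr\}.
\end{equation}
The cost of the sketch is $\sum_v|\lambda(v)|+\sum_{u\to v}\bigl(e(u,v)-|\lambda(u)|\bigr)$.

\begin{lemma}[Cost of a path]\label{lem:path}
Consider labeled walks $u=u_0,\dots,u_j=v$, with stationary steps allowed, that have the given end labels and whose labels all extend $\lambda(u)$. The least contribution of their edges and inner nodes to~\eqref{eq:cost} is $e(u,v)-|\lambda(u)|$.
\end{lemma}
\begin{proof}
The contribution is
\[
\sum_{i=1}^{j}\bigl(|\lambda(u_i)|-|\lambda(u_{i-1})\wedge\lambda(u_i)|\bigr)-s.
\]
The sum is the cost of the tour that changes to each new label and then moves. Conversely, recording a tour at its ends and after each move gives a labeled walk whose sum is at most the cost of the tour.

It remains to find the least cost of a tour from $(u,\lambda(u))$ to $(v,\lambda(v))$ that keeps $\lambda(u)$. Cut such a tour at the $s-r$ appends that are never undone. The pieces are tours of the kinds counted in~\eqref{eq:excess}, and any such pieces can be combined. The least cost is therefore $e(u,v)+s-r$.
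\end{proof}

A word is \emph{rich} if it has a prefix $z_1\cdots z_k$ in which each factor $z_i$ contains all three colors. A sketch \emph{covers} a column if all cells of the column are nodes, or if the column lies weakly between the ends of an edge $u\to v$ with $\lambda(u)$ rich. A sketch is \emph{narrow} if the columns can be divided into intervals, called blocks, such that
\begin{itemize}
\item each block has at most $8k$ nodes, and each of its columns is covered by nodes or an edge inside the block;
\item every edge not inside a block joins consecutive blocks, and each of its two labels is a concatenation of at most $3k$ alternating words.
\end{itemize}

\begin{lemma}\label{lem:sketch}
The least cost of a narrow sketch is $p(G,f)$.
\end{lemma}
\begin{proof}
Given a narrow sketch, replace each edge by an optimal labeled walk from Lemma~\ref{lem:path}, using new inner nodes. We get a labeled tree of the same cost. Every column not contained in its image meets a node with a rich label, say with prefix $z_1\cdots z_k$. Attach to this node two paths that run up and down the column. Label a cell at distance $i\le k-1$ by a prefix that ends within $z_{k-i}$ in the color of that cell. Each new label is a prefix of its predecessor, so the cost is unchanged. By Lemma~\ref{lem:sound}, it is at least $p(G,f)$.

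Conversely, take $(H,\lambda)$ from Lemma~\ref{lem:normal}. Call a column rich if all its labels are rich. Each maximal interval of rich columns is a block, and each other column is a block by itself. Let $U$ consist of the cells in the first and last columns of all blocks. Repeatedly delete leaves outside $U$. This does not increase the cost.

Call a remaining vertex \emph{key} if it lies in $U$ or has degree at least three. Within one block, the remaining forest has all its leaves among the at most $2k$ cells of $U$. It therefore has at most $4k$ key vertices, joined by at most $4k$ paths. Split each of these paths at a vertex with a shortest label, which is a prefix of all labels on the path. Replace each resulting piece by an edge, and keep the edges between blocks. By Lemma~\ref{lem:path}, this gives a sketch of cost at most $p(G,f)$ with at most $8k$ nodes per block.

The sketch is connected and contains both end columns of the board. Every interior column of a block thus lies weakly between the ends of some edge. This edge lies in the same rich block, so it covers the column.

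Finally, an edge between blocks is a grid edge with an end in a column that is not rich. Both ends are within distance $k$ of a cell whose label is not rich. Cut that label greedily into shortest factors containing all three colors. There are fewer than $k$ such factors, each an alternating word followed by one letter, and the remainder alternates. So the label has at most $2k$ alternating pieces. By Lemma~\ref{lem:normal}(b), each step in the grid adds at most one piece. The sketch is narrow.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:xnlp}]
We show that, when the table $\ell$ is supplied, deciding whether a narrow sketch of at most a given cost exists is in XNLP.

Process the blocks from left to right. For a block, guess its nodes, their label lengths, its internal edges, and its edges to the preceding block. Guess in full the labels of nodes that will be incident with edges between blocks. Each takes $O(k\log N)$ bits as a list of alternating pieces. Retain these labels for the next block, together with a partition recording connectivity. As in Proposition~\ref{prop:general}, the partition verifies that the edges form a tree.

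Now generate the $O(k)$ relevant labels in parallel, one position $t$ at a time, guessing the letters that are not stored. Last letters, prefix relations, and richness can be checked during this scan. For each edge, keep only the current cell $p_t$ in~\eqref{eq:excess}, guess $p_{t+1}$, and add the table entry to the cost. Then add the length terms and check that all columns of the block are covered.

This takes polynomial time and $O(k^2\log N)$ space. By Lemma~\ref{lem:sketch} and Proposition~\ref{prop:paint}, the least total over all successful guesses is $F(G,f)+1$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

With three colors, the histories of two adjacent cells differ by an alternating word, so a column can be described by about $k$ integers. This gives the algorithms. The reductions show that a board can use almost all of these integers independently, and can also pass integers along its whole length. Under ETH, the optimal exponent for both games is therefore $\Theta(k)$.

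For the fixed game, SETH places the exponent between $k-31$ and $k+1$. For the free game, we have not determined the leading constant: our bounds are $k-31$ and $\omega k+O(1)$. We also do not know whether the free game belongs to XNLP without the polynomial-time computation of the table $\ell$. Finally, our lower bounds say nothing about small heights, and the best exponent for three rows remains open.

\end{document}
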